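\documentclass[12pt,a4paper]{article}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newenvironment{pf}{\textbf{Proof\ }}{\hfill$\Box$\smallskip}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\lab}[1]{\langle #1\rangle}
\title{Alternating sign matrices and labelled tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

A square matrix is an \emph{alternating sign matrix} if its partial row sums,
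read from the left, and its partial column sums, read from the top, all equal
0 or~1, and every complete row and column has sum~1. We write $\ca_n$ for the
set of those of order~$n$. Their story is told in~\cite{BrPC}. Here is a
member of $\ca_4$, alongside a copy in which the zeros have been classified:
\begin{equation}\label{exASM}
\left(\begin{array}{rrrr}
0&0&1&0\\0&1&-1&1\\1&0&0&0\\0&0&1&0
\end{array}\right),\qquad
\left(\begin{array}{cccc}
\NE&\NE&1&\NW\\ \NE&1&-1&1\\1&\SW&\NW&\SW\\ \SE&\SE&1&\SW
\end{array}\right).
\end{equation}

The classification comes from square ice. Place a vertex of a square grid, with
its four edges, at each entry. Direct a horizontal edge east if the entries to
its left sum to~0, and west otherwise. Direct a vertical edge north if the
entries above it sum to~0, and south otherwise. Each vertex then has two
in-edges. Both are horizontal at an entry~1 and both are vertical at an
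entry~$-1$. At a zero the two lines keep their directions, and these directions
name its type. A symbol such as $\prod_{\SE}$ or $\prod_{-1}$ will denote a
product over the positions $(i,j)$ of the given type.

Chapman \cite{Ch} proved the identity
\begin{equation}\label{ChId}
\prod_{1\le j<l\le n}(x_j+y_l)
=\sum_{A\in\ca_n}\prod_{\SE}x_j\prod_{\SW}y_j\prod_{-1}(x_j+y_j),
\end{equation}
which refines one of Robbins and Rumsey~\cite{RR}. His proof is a
weight-preserving bijection between tournaments and alternating sign matrices
in which each $-1$ has been given one of two orientations. It solved the second
of three problems of Bressoud~\cite{Br}. Hamel and King \cite{HK} later gave
bijections for arbitrary bottom rows and for a symplectic analogue. In these
results the weights depend on the column alone, or on the row alone. They are
also \emph{free-fermionic}: the weights of $1$ and $-1$ have product
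$\SE\cdot\NW+\SW\cdot\NE$. Our aim is to lift both restrictions.

The natural test case is the sum
$$Z_n=\sum_{A\in\ca_n}\prod_{\SE,\NW}(x_i-ty_j)\prod_{\NE}(y_j-x_i)
\prod_{\SW}t(y_j-x_i)\prod_{-1}(1-t)^2x_iy_j,$$
whose value is given by the Izergin--Korepin formula \cite{Iz}
\begin{equation}\label{IK}
Z_n=\frac{\det\left(\prod_{l\ne j}(x_i-y_l)(x_i-ty_l)\right)_{i,j=1}^n}
{\prod_{i<k}(x_i-x_k)(y_k-y_i)}.
\end{equation}
At $t=-1$ this becomes $\prod_{i<k}(x_i+x_k)(y_i+y_k)$, the generating function
for \emph{pairs} of tournaments. Bressoud's third problem asks for a bijective
proof of that case. We know of no earlier solution.

Write $[P,Q]$ for the determinant of two vectors with two components.
Theorem~\ref{main} is a bijective proof, for an arbitrary bottom row, of
\begin{multline}\label{FourId}
\prod_{j<l}[X_j,Y_l]\prod_{i<k}[U_k,V_i]\\
=\sum_{A\in\ca_n}\prod_{\SE}[X_j,U_i]\prod_{\SW}[U_i,Y_j]
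\prod_{\NW}[Y_j,V_i]\prod_{\NE}[X_j,V_i]\prod_{-1}[X_j,Y_j][U_i,V_i].
\end{multline}
It contains Chapman's theorem and the $gl(n)$ theorem of Hamel and King, and it
solves Bressoud's third problem. The identity (\ref{FourId}) itself has
algebraic proofs \cite{ABPW,BT,Na}.

We then pass to arbitrary~$t$, where the weights are no longer free-fermionic.
Up to a simple factor and a change of variables, $Z_n$ with all $y_j$ equal is
the left side of
\begin{multline}\label{tId}
\sum_{A\in\ca_n}\prod_{\NE}z_i\prod_{\SW}tz_i\prod_{1}(1+z_i)\prod_{-1}(1+tz_i)\\
=\frac{\det\left(z_i^{j-1}+(-1)^{n-j}z_i^n(1+t+tz_i)^{n-j}\right)_{i,j=1}^n}
{\prod_{i<k}(z_k-z_i)}.
\end{multline}
The right side enumerates certain labelled Gelfand--Tsetlin patterns.
Theorem~\ref{maint} gives a weight-preserving bijection between the objects on
the two sides, each accompanied by an auxiliary tournament. It uses $O(n^3)$
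local moves, no signs and no involution principle. Theorem~\ref{bottom} extends
it to every bottom row, and Theorem~\ref{full} treats the whole of~(\ref{IK}),
with unequal~$y_j$. As a by-product we sample exactly, in polynomial time, from
the six-vertex model with domain wall boundary throughout its
antiferroelectric phase.

Identities between weighted alternating sign matrices and plane partitions have
been proved with determinants~\cite{BDZ,FS}, and (\ref{tId}) is a close relative
of the main result of~\cite{FS}. The bijections of Fischer and
Konvalinka~\cite{FK} rest on signed sets and the involution principle. Fischer
and Schreier-Aigner \cite{FS} ask whether sign-free arguments are possible in
this area; Theorem~\ref{maint} supplies one, though for objects different from
theirs. A preprint of Schlosser \cite{Sch} announces a bijection with descending
plane partitions. It concerns three classical statistics rather than row
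weights, and we make no use of it.

Our first algorithm is domino shuffling \cite{EKLP,Ci,Pr}. The same shift of
parameters gives the recurrence for generating functions in~\cite{BT}; what we
add is a way of passing labels along rows and columns so that nothing has to be
divided out. The second algorithm uses the three-colour weights of Perk and
Schultz~\cite{PS}. Turning the Yang--Baxter equation into local moves is an idea
of Bufetov and Petrov~\cite{BP}, and puzzles that link two different vertex
models appear in work of Wheeler and Zinn-Justin~\cite{WZ}. The new step is to
carry the general six-vertex model into a free-fermionic one by such moves.

\section{Triangles}

Call a polynomial \emph{positive} if its coefficients are non-negative integers.
A positive polynomial $f$ determines a weighted set $\lab{f}$ of \emph{labels},
namely its monomials, each repeated according to its coefficient. The weight of
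an object carrying several labels is the product of their weights. If
two positive polynomials are equal we may fix a weight-preserving bijection
between their label sets, and we identify $\lab{fg}$ with
$\lab{f}\times\lab{g}$.

Let $S$ be an $n$-element subset of $[m]=\{1,\ldots,m\}$. Let $\ca_S$ be the set
of $n$-by-$m$ matrices whose partial row and column sums are 0 or~1, whose rows
have sum~1, and whose $j$-th column has sum 1 exactly when $j\in S$. These
correspond to the monotone triangles with bottom row~$S$. In the square-ice graph
the left and right edges point inwards, the top edges point outwards, and the
bottom edge of column $j$ points outwards exactly when $j\in S$.

A \emph{point} is a pair of polynomials with integer coefficients. Give column
$j$ two points $X_j$, $Y_j$ and give row $i$ two points $U_i$,~$V_i$. The system
is \emph{positive} if all determinants of the six forms
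$$[X,U],\quad[X,Y],\quad[X,V],\quad[U,Y],\quad[U,V],\quad[Y,V]$$
are positive, whatever the subscripts. We abbreviate $\lab{[P,Q]}$ to
$\lab{P,Q}$. For a positive system the Pl\"ucker relation
\begin{equation}\label{Pl}
[X,Y][U,V]=[X,U][Y,V]+[U,Y][X,V]
\end{equation}
lets us fix, for each choice of subscripts, a weight-preserving bijection
\begin{equation}\label{split}
\lab{X,Y}\times\lab{U,V}\longleftrightarrow
\lab{X,U}\times\lab{Y,V}\ \sqcup\ \lab{U,Y}\times\lab{X,V}.
\end{equation}

A \emph{labelled matrix} is a member of $\ca_S$ in which each entry other than 1
carries a label, taken at position $(i,j)$ from the set shown:
$$\begin{array}{ccccc}
\SE&\SW&\NW&\NE&-1\\ \hline
\lab{X_j,U_i}&\lab{U_i,Y_j}&\lab{Y_j,V_i}&\lab{X_j,V_i}&
\lab{X_j,Y_j}\times\lab{U_i,V_i}
\end{array}$$
Let $\co_S$ be the set of these. A \emph{labelled tournament} assigns to each
pair $i<k$ in $[n]$ a label from $\lab{U_k,V_i}$, which we think of as the result
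of their game. Let $\ct_n$ be the set of these.

If $S=\{s_1<\cdots<s_n\}$ and $S'=\{s'_1<\cdots<s'_{n-1}\}$, write $S'\prec S$
when $s_r\le s'_r<s_{r+1}$ for all~$r$. A \emph{strict triangle} with bottom row
$S$ is a chain $\emptyset=S_n\prec\cdots\prec S_1\prec S_0=S$. These are the
strict monotone triangles of~\cite{Ch}; subtracting $r$ from the $r$-th entry of
each row turns them into Gelfand--Tsetlin patterns. For $1\le k\le n$ we have
$S_k\subseteq[m-k]$. We call $j\in[m-k]$ an \emph{entry} of level $k$ if
$j\in S_k$, and otherwise a \emph{gap}. A gap is of the \emph{first} or
\emph{second kind} according as $|S_{k-1}\cap[j]|-|S_k\cap[j]|$ is 0 or~1.
A \emph{labelled triangle} carries a label at each position $j$ of each
level~$k$, taken from
$$\begin{array}{ccc}
\mbox{entry}&\mbox{gap of the first kind}&\mbox{gap of the second kind}\\ \hline
\lab{X_j,Y_{j+k}}&\lab{X_j,V_{n+1-k}}&\lab{Y_{j+k},V_{n+1-k}}
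\end{array}$$
Let $\cg_S$ be the set of labelled triangles with bottom row $S$ and let $G_S$ be
the sum of their weights.

\begin{thm}\label{main}
For every positive system and every $S$ there is a weight-preserving bijection
between $\co_S$ and $\ct_n\times\cg_S$, composed of $O(n^2m)$ local moves.
\end{thm}

When $S=[n]$ and $m=n$ there is just one strict triangle, and it has no gaps. Its
labellings choose an element of $\lab{X_j,Y_l}$ for each $j<l$, so they form a
second labelled tournament, and we obtain~(\ref{FourId}). Three positive systems
deserve mention.
\begin{description}
\item{(i)} Take $X_j=(1,-x_j)$, $Y_j=(1,y_j)$, $U_i=(1,0)$ and $V_i=(0,1)$. Then
$\ct_n$ has one element, the label of a $-1$ is its orientation, and we recover
Chapman's theorem, together with the extension to any $S$ in~\cite[\S5]{Ch}.

\item{(ii)} Take $X_j=(1,0)$, $Y_j=(0,1)$, $U_i=(1,u_i)$ and $V_i=(-1,v_i)$. Then
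$\ct_n$ has generating function $\prod_{i<k}(v_i+u_k)$ and $G_S$ is a Schur
function of the~$v_i$. This is the $gl(n)$ theorem of~\cite{HK}.

\item{(iii)} Let $e_1,\ldots,e_5$ be $(1,0)$, $(1,1)$, $(0,1)$, $(-1,1)$,
$(-1,0)$, so that $[e_a,e_b]\ge0$ for $a\le b$. Let each $X_j$ be a combination
of $e_1$ and $e_2$ with its own two indeterminates as coefficients. In the same
way form $U_i$ from $e_2,e_3$, form $Y_j$ from $e_3,e_4$, and form $V_i$ from
$e_4,e_5$. Each of these pairs is a basis of~$\mathbb{Z}^2$, so every system,
positive or not, is a specialization of this one.
\end{description}
By (iii), Theorem~\ref{main} proves (\ref{FourId}) for arbitrary points. The
choice
\begin{equation}\label{BrPts}
X_j=(1,-y_j),\quad Y_j=(-1,-y_j),\quad U_i=(1,x_i),\quad V_i=(1,-x_i)
\end{equation}
gives the case $t=-1$ of~(\ref{IK}), the subject of Bressoud's third problem.

We turn to general~$t$. A \emph{decorated matrix} is a member of $\ca_S$ in which
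each entry of row $i$ carries a label from
$$\begin{array}{cccccc}
\SE&\SW&\NW&\NE&1&-1\\ \hline
\lab{1}&\lab{tz_i}&\lab{1}&\lab{z_i}&\lab{1+z_i}&\lab{1+tz_i}
\end{array}$$
So each nonzero entry has two possible decorations. Let $\cd_S$ be the set of
these. We shall compare them with triangles for the following system, which has
$m+n$ columns:
\begin{equation}\label{tPts}
\begin{array}{c}
X_j=(1,0)\quad(j\le m),\qquad X_j=(t,1+t)\quad(j>m),\qquad Y_j=(0,1),\\[3pt]
U_i=(tz_i,\,1+z_i+tz_i),\qquad V_i=(-1,z_i).
\end{array}
\end{equation}
It is positive, since $[U_k,V_i]=1+z_k+tz_k+tz_iz_k$ and
\begin{equation}\label{tBr}
\begin{array}{c|ccccc}
 &[X_j,U_i]&[U_i,Y_j]&[Y_j,V_i]&[X_j,V_i]&[X_j,Y_l]\\ \hline
j\le m&1+z_i+tz_i&tz_i&1&z_i&1\\
j>m&t&tz_i&1&1+t+tz_i&t
\end{array}
\end{equation}
Put $\ct_n^*=\ct_n\times\prod_i\lab{1+z_i}$. Call $R\subseteq[2n]$
\emph{self-conjugate} if it contains exactly one of $j$ and $2n+1-j$ for
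each~$j$. Such sets encode the self-conjugate partitions in an $n$-by-$n$ square.

\begin{thm}\label{maint}
Let $m=n$ and use the system (\ref{tPts}). There is a weight-preserving bijection
between
$$\cd_{[n]}\times\ct_n^*\qquad\mbox{and}\qquad
\bigsqcup_{R\ \mathrm{self\mbox{-}conjugate}}\cg_R\times\ct_n^*,$$
composed of $O(n^3)$ local moves.
\end{thm}

\section{The algorithm}

We first recast labelled matrices as matchings. Call an edge of the $n$-by-$m$
grid \emph{active} if it joins two vertices or is the bottom edge of a column
$j\notin S$. A \emph{corner} consists of one horizontal and one vertical edge at
the same vertex. A \emph{matching} is a set of corners that partitions the active
edges. At the vertex $(i,j)$ the corners lying to the northeast, northwest,
southwest and southeast are given the label sets
$$\lab{X_j,U_i},\qquad\lab{U_i,Y_j},\qquad\lab{Y_j,V_i},\qquad\lab{X_j,V_i}$$
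respectively. In a \emph{labelled matching} each chosen corner carries a label.

\begin{lem}\label{match}
There is a weight-preserving bijection between $\co_S$ and the set of labelled
matchings.
\end{lem}
\begin{pf}
At each vertex, pair the vertical in-edges with the horizontal out-edges. A zero
yields one corner, which has the same label set as the zero. An entry 1 yields
none. An entry $-1$ yields two opposite corners in one of two ways, and
(\ref{split}) converts its label into a choice of one way together with labels
for the two corners. Each active vertical edge is covered once, at its head, and
each active horizontal edge once, at its tail. No other edge is covered.

Conversely, given a matching, direct each active vertical edge towards the vertex
at which it is covered and each active horizontal edge away from that vertex.
Direct the other edges as the boundary conditions require. A vertex with $c$
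corners has $c$ vertical and $2-c$ horizontal in-edges, so we have the square-ice
graph of a member of~$\ca_S$. The two constructions are inverse.
\end{pf}

One round of the algorithm removes a row and a column. The smaller matrix uses
the \emph{shifted} system
$$X'_j=X_j,\qquad Y'_j=Y_{j+1},\qquad U'_i=U_{i+1},\qquad V'_i=V_i,$$
which is again positive. Let $\co'_{S'}$ be the set of $(n-1)$-by-$(m-1)$ labelled
matrices for this system. For $S'\prec S$ let $\cl(S,S')$ be the set of
labellings of level~1 in a triangle with $S_0=S$ and $S_1=S'$.

\begin{prop}\label{round}
There is a weight-preserving bijection
$$\co_S\longleftrightarrow\prod_{i=1}^{n-1}\lab{U_{i+1},V_i}\times
\bigsqcup_{S'\prec S}\cl(S,S')\times\co'_{S'}.$$
\end{prop}
\begin{pf}
Pass to a labelled matching, and group its corners by the faces in which they
lie. Let face $(i,j)$ be the one southeast of vertex $(i,j)$. Only the faces with
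$1\le i\le n$ and $1\le j<m$ can be occupied. Those with $i=n$ are open below.

Consider the open faces first. The bottom edge of a column $h\notin S$ is covered
either in face $(n,h)$ or in face $(n,h-1)$; we say that $h$ \emph{stays} or
\emph{moves}. An open face holds at most one corner, because both of its corners
use its top edge. Let $S'$ be the set of $j$ for which face $(n,j)$ is empty.
Every $h<s_1$ must stay and every $h>s_n$ must move. The numbers strictly between
$s_r$ and $s_{r+1}$ fill all but one of the faces $(n,j)$ with
$s_r\le j<s_{r+1}$. The empty one, $(n,s'_r)$, is arbitrary, and it determines
the rest: the faces to its left are filled by moving and those to its right by
staying. So the possible configurations correspond to the sets $S'\prec S$.
A face filled by staying is a gap $j$ of the first kind and has a label in
$\lab{X_j,V_n}$. A face filled by moving is a gap of the second kind and has a
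label in $\lab{Y_{j+1},V_n}$.

The closed faces are the vertices of a new $(n-1)$-by-$(m-1)$ grid. Its edges
cross the old edges that join two vertices, and we identify each new edge with
the one it crosses. Direct a new horizontal edge towards the face in which it is
covered, and a new vertical edge away from that face. A closed face with $c$
corners then has $c$ horizontal and $2-c$ vertical in-edges. The left and right
edges point inwards, the top edges point outwards, and the bottom edge of column
$j$ points outwards exactly when $j\in S'$. We obtain a matrix $A'\in\ca_{S'}$.
Its entry is $-1$, 0 or~1 according as $c$ is 0, 1 or~2. When face $(i,j)$ holds
one corner the possibilities are
$$\begin{array}{c|cccc}
\mbox{old vertex}&(i+1,j)&(i+1,j+1)&(i,j+1)&(i,j)\\ \hline
\mbox{label set}&\lab{X'_j,U'_i}&\lab{U'_i,Y'_j}&\lab{Y'_j,V'_i}&\lab{X'_j,V'_i}\\
\mbox{new type}&\SE&\SW&\NW&\NE
\end{array}$$
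Thus each zero of $A'$ has a label of the correct kind. When a face holds two
corners they are opposite, and (\ref{split}) merges them into a \emph{column
label} in $\lab{X'_j,Y'_j}$ and a \emph{row label} in $\lab{U'_i,V'_i}$. This step
can be reversed for any $A'\in\ca_{S'}$ so labelled, by pairing horizontal
in-edges with vertical out-edges as in Lemma~\ref{match}.

The pairs of labels now sit on the 1s of $A'$, and we need them on the~$-1$s. In
each row the nonzero entries are $1,-1,\ldots,-1,1$. Pass the row label of each 1
to the next $-1$ on its right. The last label in row $i$ is left over, and is our
element of $\lab{U_{i+1},V_i}$. Likewise pass the column label of each 1 to the
next $-1$ below it. One label is left over in column $j$ exactly when $j\in S'$.
It lies in $\lab{X_j,Y_{j+1}}$ and becomes the label of the entry $j$ of level~1.
We now have a member of $\co'_{S'}$, and this last step is also reversible.
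\end{pf}

Apply Proposition~\ref{round} $n$ times. The $k$-th round produces level $k$ of a
labelled triangle and a label in $\lab{U_{i+k},V_i}$ for each $i\le n-k$. Each
round takes $O(nm)$ moves. Theorem~\ref{main} follows.

One may also want an involution on the signed terms in Bressoud's identity
itself. For the points (\ref{BrPts}) the right side of (\ref{Pl}) has eight
terms. Four of them match the left side, and the other four cancel in pairs. Each
step above is then a bijection of signed sets. Composing these by the involution
principle \cite{GM,FK} gives a sign-reversing involution on the terms of $Z_n$ at
$t=-1$, whose fixed points correspond to pairs of tournaments. The system (iii)
makes this detour unnecessary.

\section{Three colours}

We now colour the edges of a diagram of crossing lines with 0, 1 and~2. The lines
run from left to right, so each crossing has two inputs and two outputs, and we
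list the lower one first. For $a\ne b$ put $\theta_{ab}=t$ if $a<b$ and
$\theta_{ab}=1$ if $a>b$. Define a linear operator $E$ on pairs of colours by
$$(a,b)\mapsto\theta_{ab}\bigl((a,b)+(b,a)\bigr)\quad(a\ne b),\qquad
(2,2)\mapsto(1+t)(2,2),$$
and $(0,0)\mapsto0$, $(1,1)\mapsto0$. Each crossing has two parameters $\ka$
and~$\la$, and its weight is the entry of $\ka+\la E$ that takes its inputs to
its outputs. Explicitly, the weights are
$$\begin{array}{cccc}
(a,b)\to(b,a)&(a,b)\to(a,b)&(0,0)\mbox{ or }(1,1)&(2,2)\\ \hline
\theta_{ab}\la&\ka+\theta_{ab}\la&\ka&\ka+(1+t)\la
\end{array}$$
where $a\ne b$. In the first case each line keeps its colour, and we call the
crossing \emph{straight}. A \emph{colouring} of a diagram is one in which every
crossing has nonzero weight. If the weights are positive polynomials, a
\emph{labelled colouring} gives each crossing a label from its weight.

Let $E_1$ and $E_2$ act as $E$ on the first two and the last two letters of a word
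of length three. We compose operators from left to right.

\begin{lem}\label{Hecke}
We have $E^2=(1+t)E$ and $E_1E_2E_1-tE_1=E_2E_1E_2-tE_2$.
\end{lem}
\begin{pf}
The first relation holds as $\theta_{ab}+\theta_{ba}=1+t$. For the second, begin
with distinct letters $a,b,c$. In the image of $(a,b,c)$ under $E_1E_2E_1-tE_1$
the words $(a,b,c)$ and $(b,a,c)$ have coefficient
$\theta_{ab}(\theta_{ab}\theta_{bc}+\theta_{ba}\theta_{ac}-t)$, and the other four
arrangements have coefficient $\theta_{ab}\theta_{ac}\theta_{bc}$. Since
$\theta_{ab}\theta_{ba}=t$, these differ by
$\theta_{ab}(\theta_{ac}-\theta_{ab})(\theta_{bc}-\theta_{ba})$. This vanishes, as
we cannot have both $a$ between $b$ and~$c$, and $b$ between $a$ and~$c$. So the
image is $\theta_{ab}\theta_{ac}\theta_{bc}$ times the sum of all six
arrangements. Reversing both the words and the order of the letters shows that
$E_2E_1E_2-tE_2$ gives the same result.

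If a colour occurs $r$ times in a word, split it into $r$ distinct shades that are
consecutive in the order. Send the word to the sum of all its shadings, each with
coefficient $(-t)^d$, where $d$ counts the inversions among shades of 0 and the
inversions among shades of~1. For shades $a<a'$ the operator $E$ annihilates
$(a,a')-t(a',a)$ and multiplies $(a,a')+(a',a)$ by $1+t$. Hence this injective
linear map commutes with $E_1$ and~$E_2$, and the general case follows.
\end{pf}

\begin{lem}\label{YB}
The Yang--Baxter equation
\begin{multline*}
(\ka_1+\la_1E_1)(\ka_2+\la_2E_2)(\ka_3+\la_3E_1)\\
=(\ka_3+\la_3E_2)(\ka_2+\la_2E_1)(\ka_1+\la_1E_2)
\end{multline*}
holds whenever
\begin{equation}\label{cond}
\ka_2\bigl(\ka_1\la_3+\la_1\ka_3+(1+t)\la_1\la_3\bigr)
=\la_2(\ka_1\ka_3-t\la_1\la_3).
\end{equation}
\end{lem}
\begin{pf}
Expand and use Lemma~\ref{Hecke}. The difference between the two sides is
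$E_1-E_2$ times the difference between the two sides of~(\ref{cond}).
\end{pf}

We use three families of lines: $n$ \emph{auxiliary lines}, $n$ \emph{rows} and
$m$ \emph{columns}. At the left of the diagram, from the bottom upwards, come the
auxiliary lines $n,\ldots,1$, then the rows $n,\ldots,1$, then the columns
$1,\ldots,m$. Two lines cross once if they belong to different families, and
otherwise they do not cross. The colours of the end edges are prescribed:
$$\begin{array}{c|ccc}
 &\mbox{auxiliary line}&\mbox{row}&\mbox{column }j\\ \hline
\mbox{first edge}&1&2&0\\
\mbox{last edge}&2&0&1\mbox{ if }j\in S,\ \ 0\mbox{ if }j\notin S
\end{array}$$
Draw the rows running east, crossed by auxiliary lines running north and by
columns running south. The crossings of auxiliary lines with columns form a
further $n$-by-$m$ grid, the \emph{puzzle grid}. We draw it with the auxiliary
lines running east and the columns running south, so that its crossing $(k,j)$
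belongs to auxiliary line $k$ and column~$j$. Where the lines run east and south
the first input is the west edge, and where they run east and north it is the
south edge.

In the \emph{first arrangement} each row meets all the auxiliary lines and then
all the columns, and the puzzle grid lies above the rows. In the \emph{second
arrangement} each row meets the columns first, and the puzzle grid lies below the
rows. We pass from the first to the second by carrying the crossings of the
puzzle grid down through the rows, one at a time, starting from its southwest
corner. This takes $n^2m$ moves, each of which reverses a triangle formed by one
line of each family. Such a move is an instance of Lemma~\ref{YB}, where the
subscripts 1, 2 and~3 refer to the auxiliary--row, auxiliary--column and
row--column crossings.

Suppose that only two colours occur in one of the grids formed by the rows.
Direct each edge along its line if it has the larger colour, and against its line
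otherwise. This gives square ice, and the definition of $E$ gives these weights:
\begin{equation}\label{table}
\begin{array}{l|cccccc}
 &\SE&\SW&\NW&\NE&1&-1\\ \hline
\mbox{(a)}&\ka&t\la&\ka&\la&\ka+\la&\ka+t\la\\
\mbox{(b)}&\ka+(1+t)\la&t\la&\ka&\la&\ka+\la&\ka+t\la\\
\mbox{(c)}&t\la&\ka&\la&\ka+(1+t)\la&\ka+t\la&\ka+\la
\end{array}
\end{equation}
Here (a) applies to rows and columns with colours $\{0,1\}$, (b) to rows and
columns with colours $\{0,2\}$, and (c) to rows and auxiliary lines with colours
$\{0,2\}$ or $\{1,2\}$. The weights (b) and (c) are free-fermionic, while in
general (a) is not.

A \emph{puzzle} is a colouring of the puzzle grid with 1s on the west side, the
final colours of the columns on the south side, and only 0s and 2s on the other
two sides. Its \emph{boundary} $R\subseteq[m+n]$ consists of those $j\le m$ for
which the north edge of column $j$ has colour~2, and those $m+k$ for which the
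east edge of auxiliary line $k$ has colour~0.

\begin{prop}\label{arr}
\begin{description}
\item{\rm(i)} In the first arrangement every crossing of the puzzle grid is
straight and has weight~$\la$. A colouring amounts to a matrix in $\ca_S$ with
weights {\rm(a)} and a matrix in $\ca_n$ with weights~{\rm(c)}.

\item{\rm(ii)} A colouring of the second arrangement amounts to a puzzle, with
some boundary~$R$, and a matrix in $\ca_R$ with weights {\rm(b)} in its first $m$
columns and {\rm(c)} in its last~$n$.

\item{\rm(iii)} Let $m=n$, and suppose that $\ka=0$ at each crossing $(n+1-j,j)$
of the puzzle grid, while $\la\ne0$ throughout that grid. Then there is one puzzle
for each self-conjugate~$R$, and no other. In it a colour
$\varepsilon_j\in\{0,2\}$ runs down column~$j$, turns at $(n+1-j,j)$ and leaves to
the east. The remaining edges have colour~1.
\end{description}
\end{prop}
\begin{pf}
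Colours are conserved at a crossing. So a crossing of the puzzle grid is straight
if its north and east edges differ, or equivalently if its west and south edges
differ.

(i) The puzzle grid has 0s on its north side and 2s on its east side. By induction
from the northeast corner all its crossings are straight, with inputs $(2,0)$. The
auxiliary lines therefore leave the rows with colour~2. Only $n$ lines of colour 2
enter the grid of rows and auxiliary lines, so the rows leave it with colour~1.
The two grids formed by the rows thus use the colours $\{1,2\}$ and $\{0,1\}$, and
their arrows satisfy the boundary conditions for $\ca_n$ and~$\ca_S$.

(ii) No 1 enters the grid of rows and columns, and no 1 leaves the grid of rows
and auxiliary lines. Both therefore use only 0 and~2. Together they form an
$n$-by-$(m+n)$ square-ice graph whose left and right edges point inwards and whose
top edges point outwards. Its bottom edges point outwards exactly at the positions
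in~$R$.

(iii) We use induction from the southwest corner. A crossing $(k,j)$ with
$k+j=n+1$ has west and south edges coloured~1. As $\ka=0$, its north and east
edges have a common colour $\varepsilon_j\ne1$. A crossing with $k+j<n+1$ has west
edge 1 and south edge~$\varepsilon_j$, so is straight. A crossing with $k+j>n+1$
has west edge $\varepsilon_{n+1-k}$ and south edge~1, so is straight too. The
$\varepsilon_j$ may be chosen freely, and $R$ contains $j$ or $2n+1-j$ according
as $\varepsilon_j$ is 2 or~0.
\end{pf}

Now give the crossings the parameters
\begin{equation}\label{par}
(\ka_1,\la_1)=(tz_i,1),\qquad(\ka_2,\la_2)=(0,1),\qquad(\ka_3,\la_3)=(1,z_i),
\end{equation}
where $i$ is the number of the row. Let $e(R)$ be the number of elements of $R$
that exceed~$m$. Let $\cp_{S,R}$ be the set of labelled puzzles with boundary~$R$,
with their weights multiplied by $t^{e(R)-n(n+1)/2}$.

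\begin{thm}\label{bottom}
For every $S$ there is a weight-preserving bijection between
$$\cd_S\times\ct_n^*\qquad\mbox{and}\qquad
\bigsqcup_R\cp_{S,R}\times\cg_R\times\ct_n^*,$$
composed of $O(n^2m)$ local moves. Here the triangles and tournaments use the
system~(\ref{tPts}).
\end{thm}
\begin{pf}
The parameters (\ref{par}) satisfy~(\ref{cond}), and all the weights are positive
polynomials. For each colouring of the six outer edges of a triangle,
Lemma~\ref{YB} is an equality between two positive polynomials in $t$ and~$z_i$.
Fix a weight-preserving bijection between their label sets. This is a finite
table, independent of $n$, $m$ and~$i$. Using it at each of the $n^2m$ moves gives
a weight-preserving bijection between the labelled colourings of the two
arrangements.

With these parameters (a) gives the weights of decorated matrices. Comparing
(\ref{table}) with (\ref{tBr}) shows that (b) and (c) give the zeros the label
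sets of the system~(\ref{tPts}), for $j\le m$ and $j>m$ respectively. In both
cases a 1 has weight $[X_j,Y_j](1+z_i)$ and a $-1$ has weight $1+tz_i$. Also
$[U_i,V_i]=(1+z_i)(1+tz_i)$. As in Proposition~\ref{round}, pass the factor
$[X_j,Y_j]$ of each 1 down its column and its label in $\lab{1+z_i}$ along its
row. We obtain a labelled matrix. There remain one label in $\lab{1+z_i}$ for each
row, and one factor $[X_j,Y_j]$ for each column of sum~1.

Now apply Theorem~\ref{main}. In the second arrangement the matrix in $\ca_R$
becomes a member of $\cg_R\times\ct_n^*$, with a further factor~$t^{e(R)}$. In the
first arrangement the matrix with weights (c) becomes a member of~$\ct_n^*$, with
a further factor $t^n$ and the unique labelled triangle, of weight
$t^{n(n-1)/2}$. Proposition~\ref{arr} completes the proof.
\end{pf}

When $m=n$ the puzzles are those of Proposition~\ref{arr}(iii), and each has a
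single labelling. The path of $\varepsilon_j$ has $n-j$ straight crossings with
inputs $(1,\varepsilon_j)$ and $n-j$ with inputs $(\varepsilon_j,1)$, which
together contribute~$t^{n-j}$. Its turn contributes $t$ if $\varepsilon_j=2$ and 1
if $\varepsilon_j=0$. The total is $t^{n(n+1)/2-e(R)}$, so the one element of
$\cp_{[n],R}$ has weight~1. This proves Theorem~\ref{maint}.

\section{Determinants}

The triangles are enumerated by a determinant of a familiar kind
(compare~\cite{ABPW}). We include the short proof. Put
$$\varphi_s(V)=\prod_{1\le j<s}[X_j,V]\prod_{s<j\le m}[Y_j,V].$$

\begin{lem}\label{det}
If $S=\{s_1<\cdots<s_n\}\subseteq[m]$ then
$$\det\bigl(\varphi_{s_r}(V_i)\bigr)_{i,r=1}^n=G_S\prod_{i<k}[V_k,V_i].$$
\end{lem}
\begin{pf}
We may take the coordinates of the points to be indeterminates. Put $W=V_n$ and
define $\varphi'_s$ from the shifted system. Then
$\varphi_s(V)=\varphi'_s(V)[Y_{s+1},V]$ and
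$\varphi_{s+1}(V)=\varphi'_s(V)[X_s,V]$, so (\ref{Pl}) gives
$$\frac{\varphi_{s+1}(V)}{\varphi_{s+1}(W)}-\frac{\varphi_s(V)}{\varphi_s(W)}
=[V,W]\,\frac{[X_s,Y_{s+1}]}{\varphi_s(W)[X_s,W]}\,\varphi'_s(V).$$
Divide column $r$ of the determinant by $\varphi_{s_r}(W)$, subtract from each
column its predecessor, and expand along the last row. The differences telescope,
and the determinant becomes
$$\prod_{i<n}[W,V_i]\sum_{S'\prec S}
\left(\prod_{s\in S}\varphi_s(W)
\prod_{s\in S'}\frac{[X_s,Y_{s+1}]}{\varphi_s(W)[X_s,W]}\right)
\det\bigl(\varphi'_{s'_r}(V_i)\bigr)_{i,r=1}^{n-1}.$$
Put $d_j=|S\cap[j]|-|S'\cap[j]|$. In the large bracket $[Y_{j+1},W]$ has
exponent~$d_j$, and $[X_j,W]$ has exponent $1-d_j$ at a gap and 0 at an entry. So
the bracket is the total weight of $\cl(S,S')$. The lemma follows by induction.
\end{pf}

Suppose that there are $2n$ columns. Sorting a sequence whose $j$-th term is $j$
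or $2n+1-j$ contributes the sign $(-1)^{n-j}$ for each choice of the latter. Hence
\begin{equation}\label{sc}
\sum_{R\ \mathrm{self\mbox{-}conjugate}}G_R
=\frac{\det\bigl(\varphi_j(V_i)+(-1)^{n-j}\varphi_{2n+1-j}(V_i)\bigr)_{i,j=1}^n}
{\prod_{i<k}[V_k,V_i]}.
\end{equation}
For the system (\ref{tPts}) this is the right side of~(\ref{tId}). So
Theorem~\ref{maint} proves that identity.

To reach (\ref{IK}) let $m=n$. Attach $x_i$ to row~$i$, $y_j$ to column $j$ and
$p_k=ty_{n+1-k}$ to auxiliary line~$k$. Where a line carrying $v$ crosses from
below a line carrying~$w$, put $\ka=v-tw$ and $\la=w-v$. For a triangle with
parameters $p$, $x$, $y$ both sides of (\ref{cond}) equal
$(1-t)x(p-ty)(y-p)$, so Lemma~\ref{YB} applies. So does
Proposition~\ref{arr}(iii). Take the system
\begin{equation}\label{xyPts}
\begin{array}{c}
X_j=(-1,-y_j),\quad Y_j=(1,ty_j),\quad X_{n+k}=(1,tp_k),\quad Y_{n+k}=(1,p_k),\\[3pt]
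U_i=(1,tx_i),\quad V_i=(1,x_i),
\end{array}
\end{equation}
where $1\le j,k\le n$. The weights (b) and (c) again give each zero the
determinant prescribed for it. Now a 1 has weight $[X_j,Y_j]$ and a $-1$ has
weight $[U_i,V_i]$. By Theorem~\ref{main} such matrices with bottom row $R$ have
total weight $G_R\prod_{j\in R}[X_j,Y_j]\prod_{i<k}(x_i-tx_k)$.

In the first arrangement the puzzle grid has weight $\prod_{j,l}(y_j-ty_l)$. The
matrices with weights (a) contribute $Z_n\prod_j(1-t)y_j$, and those with weights
(c) contribute
$$\prod_jt(1-t)y_j\prod_{j<l}t(y_j-ty_l)\prod_{i<k}(x_i-tx_k).$$
In the second arrangement the straight crossings of the puzzle contribute
$\prod_{j<l}t(y_j-ty_l)(y_l-ty_j)$. The turn of $\varepsilon_j$, together with the
factor $[X,Y]$ for the corresponding element of~$R$, contributes $t(1-t)^2y_j^2$
for either value of~$\varepsilon_j$. Equating the two totals gives
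\begin{equation}\label{two}
\Pi\cdot\prod_j(1-t)y_j\prod_{j<l}(y_j-ty_l)\cdot Z_n
=\Pi\cdot\sum_{R\ \mathrm{self\mbox{-}conjugate}}G_R,
\end{equation}
where
$$\Pi=\prod_jt(1-t)^2y_j^2\prod_{j<l}t(y_j-ty_l)(y_l-ty_j)\prod_{i<k}(x_i-tx_k).$$

This is (\ref{IK}) in another basis. To see it, put
$$f_j(x)=\prod_{l<j}(y_l-x)\prod_{l>j}(x-ty_l),\qquad h_j(x)=\prod_{l\ne j}(x-y_l),$$
and define a linear operator $L$ by
$$Lf(x)=f(x)\prod_l(x-ty_l)-t^{n-1}f(x/t)\prod_l(x-y_l).$$
For the system (\ref{xyPts}) the determinant in (\ref{sc}) has entries
$Lf_j(x_i)$, and its denominator is $\prod_{i<k}(x_i-x_k)$. On the other hand
$$Lh_j(x)=(1-t)y_j\prod_{l\ne j}(x-y_l)(x-ty_l).$$
As $f_j(y_l)=0$ for $l<j$, Lagrange interpolation expresses the $f_j$ in terms of
the $h_j$ by a triangular matrix. Its determinant is
$\prod_jf_j(y_j)/h_j(y_j)=\prod_{j<l}(y_j-ty_l)/(y_l-y_j)$. Substituting in
(\ref{two}) gives~(\ref{IK}).

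When the $y_j$ are unequal some crossings of the puzzle grid have negative~$\ka$.
These signs can be avoided, at the cost of using larger moves. For integer weights
the labels are just integers.

\begin{thm}\label{full}
Let $0<t<1$. Suppose that $ty_j<x_i<y_j$ for all $i$ and~$j$, and that all
$x_i$, $tx_i$, $y_j$, $ty_j$ and $t^2y_j$ are integers. Then there is a bijection
between the sets counted by the two sides of (\ref{two}) which uses no signs, and
which can be computed in either direction in time polynomial in $n$ and the number
of digits of the parameters.
\end{thm}
\begin{pf}
The system (\ref{xyPts}) is now positive. Numbering each product of label sets in
mixed radix makes (\ref{split}), and every regrouping of factors, computable in
polynomial time. So Theorem~\ref{main} handles the matrices with weights (b)
and~(c), and it remains to pass between the two arrangements.

The only weight that can be negative is $\ka$ at a crossing of the puzzle grid, and
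it occurs only when the two inputs are equal. Treat the passage of one such
crossing through all $n$ rows as a single move. Between moves, the crossings below
the rows form a Young diagram in the southwest corner of the puzzle grid, and those
above the rows form its complement. The inductions in parts (iii) and (i) of
Proposition~\ref{arr} apply to these two regions. Hence each of their crossings has
unequal inputs, and all weights are positive between moves.

A move affects only a strip, consisting of two neighbouring lines, their crossings
with the rows, and their crossing with each other. Fix the labelled colouring
outside this strip. By $n$ applications of Lemma~\ref{YB} the strip has equally
many labelled colourings before and after the move. Order both sets
lexicographically, row by row, and match them in order. The number of completions
of a partial colouring is found by multiplying at most $n+1$ matrices of order~9.
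So we can find the rank of a labelled colouring, or the labelled colouring of a
given rank, in polynomial time. There are $n^2$ moves.
\end{pf}

The parameters allowed in Theorem~\ref{full} are Zariski dense, so this bijection
suffices to prove (\ref{two}) for all~$t$.

\section{An example}

We run the first algorithm on the matrix~(\ref{exASM}). For all $i$ and $j$ take
$X_j=(1,0)$, $U_i=(1,3)$, $Y_j=(1,6)$ and $V_i=(1,9)$. As labels for the points
$(1,p)$ and $(1,q)$ we use the integers $p+1,\ldots,q$. A $-1$ then has a column
label $c$ between 1 and~6 and a row label $r$ between 4 and~9. For (\ref{split}) we
take
$$(c,r)\longleftrightarrow\left\{\begin{array}{ll}
\SE_c,\ \NW_r&\mbox{if $c\le3$ and $r>6$,}\\
\SW_r,\ \NE_c&\mbox{if $c\le3$ and $r\le6$,}\\
\SW_c,\ \NE_r&\mbox{if $c>3$.}
\end{array}\right.$$
With this rule the algorithm merely rearranges the labels. Start from
$$\left(\begin{array}{cccc}
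\NE_8&\NE_2&1&\NW_7\\
\NE_9&1&-1_{(4,7)}&1\\
1&\SW_5&\NW_8&\SW_6\\
\SE_1&\SE_3&1&\SW_5
\end{array}\right).$$
The $-1$ splits into $\SW_4$ and~$\NE_7$. Grouping the corners by faces and merging
the pairs gives
$$\left(\begin{array}{ccc}
\NE_8&1_{(2,4)}&\NW_7\\
1_{(5,9)}&-1&1_{(6,7)}\\
\SE_1&1_{(3,8)}&\SW_5
\end{array}\right).$$
The new $-1$ receives the label 2 from above and the label 9 from its left. The
column labels $5,3,6$ and the row labels $4,7,8$ are left over. The next two rounds
give
$$\left(\begin{array}{cc}\NE_8&1_{(2,7)}\\1_{(1,9)}&\SW_5\end{array}\right)
\qquad\mbox{and}\qquad\bigl(1_{(5,8)}\bigr).$$
Stacking the output of the three rounds, we obtain the two labelled tournaments
$$\begin{array}{ccccc}&&5&&\\&1&&2&\\5&&3&&6\end{array}
\qquad\mbox{and}\qquad
\begin{array}{ccccc}&&8&&\\&7&&9&\\4&&7&&8\end{array}.$$

For Theorem~\ref{maint} with $n=2$ there are four self-conjugate sets, and
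$$G_{\{1,2\}}=1,\qquad G_{\{1,3\}}=z_1+z_2,$$
$$G_{\{2,4\}}=z_1z_2(1+t+tz_1+tz_2),\qquad G_{\{3,4\}}=tz_1^2z_2^2.$$
Their sum is $(1+z_1)(1+z_2)(1+tz_1z_2)$, the total weight of the eight decorated
matrices.

\section{Remarks}

In the six-vertex model with domain wall boundary, the probability of $A\in\ca_n$
is proportional to a product with a factor $a$ for each vertex of type $\SE$
or~$\NW$, a factor $b$ for each of type $\NE$ or~$\SW$, and a factor $c$ for each
nonzero entry. The antiferroelectric phase is the range $c>a+b$. Since the auxiliary
tournament can be chosen at random, Theorem~\ref{maint} has the following
consequence.

\begin{prop}
If $a,b>0$ and $c\ge a+b$, this distribution can be sampled exactly with a number
of arithmetic operations and random choices that is polynomial in~$n$.
\end{prop}
\begin{pf}
By hypothesis the equation $a^2w^2-(c^2-a^2-b^2)w+b^2=0$ has positive roots. Call
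them $z$ and~$tz$, and put every $z_i=z$. Then $tz^2=(b/a)^2$ and
$(1+z)(1+tz)=(c/a)^2$. A matrix in $\ca_n$ has equally many vertices of types $\NE$
and~$\SW$ \cite{Br}. So forgetting the decorations of a member of $\cd_{[n]}$,
chosen in proportion to its weight, gives the required distribution.

By Theorem~\ref{main} and Lemma~\ref{match}, the union of the sets
$\cg_R\times\ct_n$ over self-conjugate $R$ corresponds to the labelled matchings of
the $n$-by-$2n$ grid in which the bottom edges of columns $j$ and $2n+1-j$ are
identified for each~$j$. These identifications are nested, so we are dealing with
the perfect matchings of a planar graph with $O(n^2)$ nodes. A weighted perfect
matching of a planar graph can be sampled exactly in polynomially many arithmetic
operations~\cite{Wi}. Do so, choose all the labels independently in proportion to
their weights, and apply the inverse of the bijection of Theorem~\ref{maint}. The
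result is a weighted sample from the product $\cd_{[n]}\times\ct_n^*$.
\end{pf}

Our results for general $t$ fall short in two respects. First, the auxiliary
tournament is needed and may be changed by the bijection. It cancels from the
generating functions, but we have no efficient way of removing it from the
algorithm. Second, the ordinary enumeration of $\ca_n$ is the specialization
$t=z_i=e^{2\pi\mathrm{i}/3}$ of~(\ref{tId}), at which the labels have complex
weights. So although we prove a polynomial identity that determines $|\ca_n|$, we do
not obtain a bijection between undecorated matrices and plane partitions, and our
sampler does not reach the uniform distribution.

\end{document}
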